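\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{{\mathcal{P}}}
\newcommand{\E}{{\mathcal{E}}}
\newcommand{\F}{{\mathcal{F}}}
\renewcommand{\phi}{\varphi}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Remainder in Christoffel asymptotics]{On the remainder in the asymptotics of Christoffel functions for convex bodies in $\R^d$}
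\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K_n$ be the reproducing kernel in $L_2(D)$ of the polynomials of total degree at most $n$, where $D\subset\R^d$ is a convex body. We prove that at every interior point $x$
\[
n^{-d}K_n\Bigl(x+\frac un,x+\frac vn\Bigr)=\frac1{(2\pi)^d}\int_{\Omega_x}e^{i\xi\cdot(u-v)}\,d\xi+O\Bigl(\frac{\log^{11}n}{n}\Bigr),
\]
where $\Omega_x$ is the dual unit ball of the Baran metric. In particular, the normalized reciprocal of the Christoffel function tends to the equilibrium density at this rate. The power of $n$ is optimal, no smoothness or symmetry of $D$ is assumed, and weights that are Lipschitz at $x$ are allowed. The proof compares polynomials with band-limited functions in coordinates built from inscribed ellipses.
\end{abstract}

\maketitle

\section{Introduction}

Reproducing kernels $K_n$ of polynomial spaces and the Christoffel functions $1/K_n(x,x)$ appear in orthogonal expansions, random matrix theory, least squares approximation and data analysis (see, for instance, \cite{CM}, \cite{LPP} and~\cite{Lu}). The model for their behaviour is the case of Lebesgue measure on $[-1,1]$. There the classical asymptotics of the Legendre polynomials give, for $|x|<1$,
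\be\label{legendre}
\frac1nK_n\Bigl(x+\frac un,x+\frac vn\Bigr)=\frac1{2\pi}\int_{|\xi|\le(1-x^2)^{-1/2}}e^{i\xi(u-v)}\,d\xi+O\Bigl(\frac1n\Bigr).
\ee
In one variable the limit in~\eqref{legendre} is known for very general measures, see~\cite{MNT}, \cite{To} and~\cite{Lu}.

In several variables, Berman, Boucksom and Witt Nystr\"om~\cite{BBW} proved weak convergence of the normalized diagonal of $K_n$ to the equilibrium measure. Pointwise limits on the ball and the simplex were derived from explicit formulas by Xu~\cite{Xu1},~\cite{Xu2}. Kro\'o and Lubinsky~\cite{KL} obtained off-diagonal limits on these domains for a wide class of measures. Berman and Ortega-Cerd\`a~\cite[Section~1.7]{BO} asked how the kernel behaves at the scale $1/n$ beyond such examples. Recently Huang~\cite{Hu} identified the limit on centrally symmetric convex bodies by a compactness argument, which gives no rate. As far as we know, the size of the pointwise error has remained open for general convex bodies, symmetric or not.

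We determine the optimal power of $n$ in this error. Let $D\subset\R^d$ be a convex body and let $\E$ be the set of all, possibly degenerate, parametrized ellipses
\[
\gamma(t)=y_0+y_1\cos t+y_2\sin t,\qquad y_0,y_1,y_2\in\R^d,\quad\gamma(\R)\subset D.
\]
For an interior point $x$ of $D$ put
\[
\Theta_x=\{\gamma'(0):\gamma\in\E,\ \gamma(0)=x\},\qquad
\Omega_x=\{\xi\in\R^d:\xi\cdot\theta\le1\text{ for all }\theta\in\Theta_x\}.
\]
These ellipses were introduced into the study of polynomial inequalities by Sarantopoulos~\cite{Sa}, and by~\cite{BLMR} the set $\Theta_x$ is the unit ball of the Baran metric. For Lebesgue measure on $D$ our result reads
\be\label{intro-main}
n^{-d}K_n\Bigl(x+\frac un,x+\frac vn\Bigr)=\frac1{(2\pi)^d}\int_{\Omega_x}e^{i\xi\cdot(u-v)}\,d\xi+O\Bigl(\frac{\log^{11}n}{n}\Bigr).
\ee
The main term has the form found in~\cite{Hu}; our contribution is the remainder. Apart from the logarithm, it is the same as in~\eqref{legendre} and in H\"ormander's local Weyl law~\cite{Ho68}. Here, however, there is no differential operator to work with, and $\Omega_x$ need not be smooth or strictly convex.

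A direct comparison with the functions whose spectrum lies in $n\Omega_x$ does not reach~\eqref{intro-main}. Restricting to a ball of radius $\delta$ blurs frequencies by $1/\delta$, while $n\Omega_y$ moves by about $n\delta$ within that ball, and the best compromise is a relative error $n^{-1/2}$. We will instead divide the frequency space into cells and make the comparison for each cell in its own curved coordinates.

Section~\ref{sect-main} contains the precise statement and its reduction to an extremal problem. In Section~\ref{sect-phases} we introduce the phase functions that take the place of linear forms. They are used in Section~\ref{sect-charts} to study coordinates near an inscribed ellipse, and in Section~\ref{sect-packets} to construct wave packets. The upper and lower estimates are proved in Sections~\ref{sect-upper} and~\ref{sect-lower}. Consequences and examples, including the optimality of the power of $n$, are collected in Section~\ref{sect-examples}.

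We write $B$ for the closed Euclidean unit ball of $\R^d$, $\P_n$ for the complex polynomials of total degree at most $n$, and $\|Q\|_D=\max_D|Q|$. The relation $a\approx b$ means $cb\le a\le Cb$.

\section{The main estimate and an extremal problem}\label{sect-main}

Let $d\ge2$, $0<r\le1$ and $M\ge1$. We consider a convex body $D$ and a point $x$ with
\be\label{h1}
x+rB\subset D\subset x+r^{-1}B,
\ee
and a positive measure $\mu$ on $D$ that satisfies a Nikol'skii inequality with some exponent:
\be\label{h2}
\mu(D)\le M,\qquad \|Q\|_D\le Mn^M\|Q\|_{L_2(\mu)},\quad Q\in\P_n,\ n\ge1.
\ee
On the ball $x+rB$ we assume
\be\label{h3}
d\mu=w(y)\,dy,\qquad M^{-1}\le w\le M,\qquad |w(y)-w(x)|\le M|y-x|.
\ee
The kernel is $K_n(y,z)=\sum_kp_k(y)p_k(z)$, where $\{p_k\}$ is a real orthonormal basis of $\P_n$ in $L_2(\mu)$.

\begin{theorem}\label{main}
Suppose \eqref{h1}--\eqref{h3} hold. Then for $n\ge2$ and $u,v\in MB$
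\[
\left|\frac{w(x)}{n^d}K_n\Bigl(x+\frac un,x+\frac vn\Bigr)-\frac1{(2\pi)^d}\int_{\Omega_x}e^{i\xi\cdot(u-v)}\,d\xi\right|\le C\,\frac{\log^{11}n}{n},
\]
where $C$ depends only on $d$, $r$ and $M$.
\end{theorem}

Until the end of Section~\ref{sect-lower} we take $x=0$, and the positive constants $c$, $C$ depend only on $d$, $r$ and $M$. For bounded $n$ the theorem follows from~\eqref{h2}, so $n$ is assumed large. We put
\[
L=\log n,\qquad\rho=L^{-3}.
\]
A quantity is called \emph{negligible} if it is $O(e^{-cL^2})$. It remains so after multiplication by a fixed power of $n$.

Let $\E_0=\{\gamma\in\E:\gamma(0)=0\}$, $\Theta=\Theta_0$ and $\Omega=\Omega_0$. The set $\E_0$ is convex, and $\Theta$ is a symmetric convex body with $rB\subset\Theta\subset r^{-1}B$, by~\eqref{h1} and Bernstein's inequality. Thus $\Omega$ is the unit ball of the norm
\[
H(\xi)=\max_{\theta\in\Theta}\xi\cdot\theta\approx|\xi|.
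\]

Fix one of the two signs and define
\[
\Lambda(Q)=Q(u/n)\pm Q(v/n),\qquad m(\eta)=e^{i\eta\cdot u}\pm e^{i\eta\cdot v},\qquad I=\int_\Omega|m|^2.
\]
The norm of $\Lambda$ on $\P_n\subset L_2(\mu)$ is given by
\[
\|\Lambda\|^2=K_n(u/n,u/n)+K_n(v/n,v/n)\pm2K_n(u/n,v/n).
\]
We will prove that
\be\label{goal}
\|\Lambda\|^2=\frac1{w(0)}\Bigl(\frac n{2\pi}\Bigr)^d\bigl(I+O(L^{11}/n)\bigr).
\ee
Since $\Omega=-\Omega$, subtracting the relations~\eqref{goal} for the two signs gives Theorem~\ref{main}.

\section{Phases and inscribed ellipses}\label{sect-phases}

Here we construct functions $\phi$ for which $e^{in\phi}$ grows no faster than a polynomial of a given degree, and we study them along ellipses. Let
\[
V(z)=\sup\{k^{-1}\log|Q(z)|:Q\in\P_k,\ \|Q\|_D\le1,\ k\ge1\},\qquad z\in\CC^d,
\]
be the extremal function of $D$. It is continuous and plurisubharmonic (see~\cite[Chapter~5]{Kl}), and
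\be\label{V}
V(z)\le\log^+|z|+C,\qquad V(z)\le C\dist(z,D)^{1/2},\qquad V(z)\ge c|\Im z|\ \ (|z|\le1).
\ee
These bounds follow by comparison with affine images of the cube $[-1,1]^d$, whose extremal function is $\max_i|\Im\arccos z_i|$. Indeed, $D\subset r^{-1}[-1,1]^d$, and each point of $D$ belongs to a parallelepiped inside $D$ of volume at least $c$. Also,
\be\label{V-ell}
V(\gamma(t))\le|\Im t|,\qquad\gamma\in\E,\ t\in\CC,
\ee
because $Q\circ\gamma$ is a trigonometric polynomial of degree at most $\deg Q$.

\begin{definition}
Let $U=\{z\in\CC^d:|z|<r/4\}$. A \emph{phase of level} $h>0$ is a holomorphic function $\phi$ on $U$ which is real at real points and satisfies $\phi(0)=0$ and $|\Im\phi|\le hV$. Its \emph{gap} at $\theta\in\Theta$ is the number $h-\nabla\phi(0)\cdot\theta$.
\end{definition}

A combination of phases with nonnegative coefficients is a phase, whose level is the same combination of the levels. By the Borel--Carath\'eodory inequality, a phase of level $h$ and its first and second derivatives are bounded by $Ch$ on $\frac12U$.

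The phases in the next proof come from affine maps of $D$ into simplices. For the role of simplices in the computation of $V$ see~\cite{Ma}.

\begin{lemma}\label{exist}
If $H(\xi)\le h$, then there is a phase $\phi$ of level $h$ with $\nabla\phi(0)=\xi$.
\end{lemma}
\begin{proof}
We may assume $h=1$. The gradients at $0$ of the phases of level $1$ form a symmetric convex set, which is compact by Montel's theorem. By the bipolar theorem it suffices to find, for each $\theta\notin\Theta$, such a phase with $\nabla\phi(0)\cdot\theta>1$.

Let $D^\circ$ be the polar body of $D$, and let $F$ be the least concave majorant of $p\mapsto(p\cdot\theta)^2$ on $D^\circ$. Suppose $F(0)\le1$. A supporting hyperplane to the graph of $F$ at $0$ then provides $y\in\R^d$ with $(p\cdot\theta)^2\le1-p\cdot y$ on $D^\circ$. For $\gamma(t)=\theta\sin t+y\sin^2(t/2)$ we get
\[
1-p\cdot\gamma(t)\ge\bigl(\cos(t/2)-(p\cdot\theta)\sin(t/2)\bigr)^2\ge0,\qquad p\in D^\circ.
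\]
So $\gamma\in\E_0$ and $\theta\in\Theta$, a contradiction. Hence there are $p_1,\dots,p_N\in D^\circ$ and $\alpha_i>0$ with
\[
\sum\alpha_i=1,\qquad\sum\alpha_ip_i=0,\qquad\lambda:=\Bigl(\sum\alpha_i(p_i\cdot\theta)^2\Bigr)^{1/2}>1.
\]
For $\sigma\in\{-1,1\}^N$ put
\[
g_\sigma(z)=-\lambda^{-1}\sum_i\sigma_i\alpha_i(p_i\cdot\theta)\sqrt{1-p_i\cdot z},
\]
and let $g=g_{(1,\dots,1)}$. Then $g(0)=0$, and $|g|\le1/4$ on $U$ since $|\sqrt{1-p_i\cdot z}-1|\le1/4$ there. The function $\phi=2\arcsin g$ is holomorphic on $U$, is real at real points, and has $\nabla\phi(0)\cdot\theta=\lambda>1$.

It remains to check that $|\Im\phi|\le V$. The sum $Q_k=\sum_\sigma\cos(2k\arcsin g_\sigma)$ is a polynomial of degree at most $2k$ in the square roots and is even in each of them, so $Q_k\in\P_k$. By the Cauchy--Schwarz inequality $g_\sigma(D)\subset[-1,1]$, whence $\|Q_k\|_D\le2^N$. For fixed $z$, the value $2Q_k(z)$ is the sum of the $k$-th powers of the numbers $\exp(\pm2i\arcsin g_\sigma(z))$. Therefore $\limsup_k|Q_k(z)|^{1/k}$ is the largest of their moduli, and $e^{|\Im\phi(z)|}\le e^{V(z)}$.
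\end{proof}

Fix a constant $t_0\in(0,1)$ such that $|\gamma(t)|\le r/(100d)$ for all $\gamma\in\E_0$ and all complex $t$ with $|t|\le2t_0$. A phase with a small gap is almost linear along the corresponding ellipse. The proof of this is Rogosinski's coefficient estimate for typically real functions~\cite{Ro}.

\begin{lemma}\label{harnack}
Let $\gamma\in\E_0$, and let $\phi$ be a phase of level $h$ with gap $g$ at $\gamma'(0)$. Then $g\ge0$ and
\[
|\phi(\gamma(t))-ht|\le4g|t|,\qquad t\in\CC,\ |t|\le t_0.
\]
\end{lemma}
\begin{proof}
The function $F(t)=ht-\phi(\gamma(t))=\sum_{k\ge1}a_kt^k$ has real coefficients and $a_1=g$. By~\eqref{V-ell}, $\Im F(t)\ge0$ when $\Im t\ge0$. With $R=2t_0$ we have
\[
a_kR^k=\frac2\pi\int_0^\pi\Im F(Re^{i\tau})\sin k\tau\,d\tau.
\]
Since $|\sin k\tau|\le k\sin\tau$, it follows that $|a_k|R^k\le kgR$. Now sum the series.
\end{proof}

\section{Coordinates near an ellipse}\label{sect-charts}

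Our next aim is to extend Lemma~\ref{harnack} from one ellipse to a tube around it. In what follows the frequencies $\xi$, the parameters $\eps$ and the levels $h$ are bounded by a constant, and $\eps\ge1/n$. Define
\[
G_{\xi,\eps}(\theta)=H(\xi)+\eps-\xi\cdot\theta,\qquad
\|\eta\|_{\xi,\eps}=\max_{\theta\in\Theta}\frac{|\eta\cdot\theta|}{G_{\xi,\eps}(\theta)}.
\]
The unit ball of this norm, translated to $\xi$, is the Macbeath region of $(H(\xi)+\eps)\Omega$ at $\xi$ (see~\cite{ELR}). Since $\eps\le G_{\xi,\eps}\le C$ on $\Theta$,
\be\label{norm1}
\|\eta\|_{\xi,2\eps}\le\|\eta\|_{\xi,\eps}\le2\|\eta\|_{\xi,2\eps},\qquad c|\eta|\le\|\eta\|_{\xi,\eps}\le H(\eta)/\eps.
\ee
If $\|\eta\|_{\xi,\eps}\le\sigma\le1$, then
\be\label{norm2}
|H(\xi+\eta)-H(\xi)|\le\sigma\eps,\qquad|G_{\xi+\eta,\eps}-G_{\xi,\eps}|\le2\sigma G_{\xi,\eps}\ \text{ on }\Theta.
\ee
Indeed, $(\xi+\eta)\cdot\theta\le\xi\cdot\theta+\sigma G_{\xi,\eps}(\theta)\le H(\xi)+\sigma\eps$. The bound from below is obtained at a point $\theta_*\in\Theta$ with $\xi\cdot\theta_*=H(\xi)$, and the second inequality follows from the first.

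Points of $\CC^d$ will be written as $Z=(t,s)$ with $s=(s_2,\dots,s_d)$, and $e_1,\dots,e_d$ is the standard basis.

\begin{lemma}\label{chart}
For each $\xi$ and $\eps$ there is a map $Y:\CC^d\to\CC^d$, real on $\R^d$ and with $Y(0)=0$, that has the following properties. We write $A=Y'(0)$ and $\theta=Ae_1$.
\begin{enumerate}
\item[(a)] $\theta\in\Theta$, $G_{\xi,\eps}(\theta)\le2\eps$, and $|A^T\eta|\approx\eps\|\eta\|_{\xi,\eps}$ for $\eta\in\R^d$.
\item[(b)] $Y$ is affine in $s$ and is a trigonometric polynomial of degree at most one in $t$, with coefficients bounded by $C$. For real $s$ with $|s|\le c$ we have $Y(\cdot,s)\in\E$.
\item[(c)] If $g\ge1/n$ and a phase $\phi$ has gap at most $g$ at $\theta$, then
\[
|\nabla(\phi\circ Y)(Z)-A^T\nabla\phi(0)|\le CL^2g|Z|,\qquad Z\in\CC^d,\ |Z|\le c/L.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Write $G=G_{\xi,\eps}$ and consider the cap $\Theta'=\{\theta'\in\Theta:G(\theta')\le2\eps\}$. If $\theta'\in\Theta\setminus\Theta'$ and $\tau=\eps/(G(\theta')-\eps)$, then $(1-\tau)\theta_*+\tau\theta'\in\Theta'$. Hence $|\eta\cdot\theta'|\le2\tau^{-1}\max_{\theta''\in\Theta'}|\eta\cdot\theta''|$, and consequently
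\[
\eps\|\eta\|_{\xi,\eps}\approx\max_{\theta'\in\Theta'}|\eta\cdot\theta'|.
\]
Choose $\theta_1,\dots,\theta_d\in\Theta'$ maximizing $|\det(\theta_1,\dots,\theta_d)|$. By Cramer's rule the last maximum is comparable to $\max_i|\eta\cdot\theta_i|$. Take $\gamma_i\in\E_0$ with $\gamma_i'(0)=\theta_i$, and set
\[
\gamma=\frac1d\sum_{i=1}^d\gamma_i,\qquad f_i=\gamma_i-\gamma,\qquad\gamma^\alpha=\gamma+\sum_{i=2}^d\alpha_if_i.
\]
For real $\alpha$ with $|\alpha|\le1/(2d)$ the curve $\gamma^\alpha$ is a convex combination of the $\gamma_i$, so it belongs to $\E_0$.

All these curves pass through $0$. To obtain coordinates we divide out this common zero. Since $f_i(0)=0$, we have $f_i(t)=a_i\sin t+b_i(1-\cos t)$, and
\[
f_i^*(t):=\tfrac12\cot(t/2)f_i(t)=\tfrac12\bigl(a_i(1+\cos t)+b_i\sin t\bigr)
\]
is again of degree at most one. Define
\[
Y(t,s)=\gamma(t)+\sum_{i=2}^ds_if_i^*(t).
\]
The columns of $A$ are $\theta=d^{-1}\sum\theta_i\in\Theta'$ and $a_i=\theta_i-\theta$, $2\le i\le d$. They are obtained from $\theta_1,\dots,\theta_d$ by a fixed invertible matrix, which proves (a).

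For (b), let $p\in D^\circ$. From $\gamma\pm f_i/(2d)\in\E$ we get $|p\cdot f_i|\le2d(1-p\cdot\gamma)$ on $\R$. Thus $|p\cdot f_i^*|\le C(1-p\cdot\gamma)$ for $t_0\le|t|\le\pi$. The same holds for $|t|\le t_0$, where $1-p\cdot\gamma\ge1/2$ and $f_i^*$ is bounded. Hence $p\cdot Y(t,s)\le1$ for all real $t$ and all real $s$ with $|s|\le c$.

For (c), let $h$ be the level of $\phi$ and let $F(t,\alpha)=\phi(\gamma^\alpha(t))-ht$. This function is holomorphic and bounded by $C$ for complex $|t|\le t_0$, $|\alpha|\le1$. On the real ball $|\alpha|\le1/(2d)$ the gap of $\phi$ at $(\gamma^\alpha)'(0)$ is a nonnegative affine function of $\alpha$, so it is at most $2g$. By Lemma~\ref{harnack}, $|F(t,\alpha)|\le8g$ for these $\alpha$.

The Taylor polynomial of $F(t,\cdot)$ of degree $\lceil L\rceil$ differs from it by at most $C4^{-L}\le Cg$ on the complex ball $|\alpha|\le1/4$. This polynomial is therefore $O(g)$ on the real ball $|\alpha|\le1/(2d)$. By the Bernstein--Walsh inequality for a cube inside that ball, it is $O(ge^{CL|\alpha|})$ for complex $\alpha$. Thus
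\[
|F(t,\alpha)|\le Cg\qquad\text{for complex }|t|\le t_0,\ |\alpha|\le1/L.
\]
Now $Y(t,s)=\gamma^\alpha(t)$ with $\alpha=\frac12\cot(t/2)s$. So $|\phi(Y(t,s))-ht|\le Cg$ for $|t|=t_0$ and $|s|\le c/L$. By the maximum principle in $t$ the same is true for $|t|\le t_0$. Cauchy's estimates bound the second derivatives of $\phi\circ Y$ by $CL^2g$ on $|Z|\le c/(2L)$, and (c) follows.
\end{proof}

The map $Y$ has an approximate inverse made of phases. Put $\eta_i=c_0\eps A^{-T}e_i$, where the constant $c_0$ is so small that $\|\eta_i\|_{\xi,\eps}\le1$. By~\eqref{norm2} and Lemma~\ref{exist} there are phases $\phi_i^\pm$ of level $H(\xi)+\eps$ with $\nabla\phi_i^\pm(0)=\xi\pm\eta_i$. Note that
\be\label{gap-pm}
\text{the gap of $\phi_i^\pm$ at any $\theta'\in\Theta$ is at most }2G_{\xi,\eps}(\theta').
\ee
We define
\[
\Phi=\frac1{2c_0\eps}\bigl(\phi_i^+-\phi_i^-\bigr)_{i=1}^d,\qquad\text{so that}\quad\Phi'(0)=A^{-1}.
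\]

\begin{corollary}\label{jac}
On the complex ball $|Z|\le cL^{-2}$ the map $Y$ is injective, and
\[
(\Phi\circ Y)'(Z)=\mathrm{Id}+O(L^2|Z|),\qquad\det Y'(Z)=(1+O(L^2|Z|))\det A.
\]
\end{corollary}
\begin{proof}
The first relation follows from~\eqref{gap-pm} and Lemma~\ref{chart}. It shows that $Y$ is injective and $\det Y'\ne0$ on a ball of radius $cL^{-2}$. By Lemma~\ref{chart}(b), $e^{idt}\det Y'$ is a polynomial of degree at most $2d+1$ in the variables $(e^{it}-1,s)$, and it has no zeros in a ball of radius $cL^{-2}$. Factoring it on complex lines through the origin gives the second relation.
\end{proof}

\section{Wave packets}\label{sect-packets}

We now split the frequency space into cells and attach to each cell a function that imitates a Fourier integral over it.

We say that a function is of \emph{Gevrey class} if its derivatives of order $k$ are bounded by $C^{k+1}(k!)^2$ for all $k\ge0$. There are cutoff functions of this class, and it is preserved by products of boundedly many factors. The Fourier transform of such a function with support in $CB$ is $O(\exp(-c|y|^{1/2}))$.

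Let $r_0=r/\sqrt d$. Fix a compactly supported $\beta$ of Gevrey class with $0\le\beta\le1$ and $\beta=1$ on the cube $r_0^{-1}[-1,1]^d$, which contains $\Omega$. Put
\[
q=\beta\,\overline m,\qquad\eps(\xi)=\tfrac12|H(\xi)-1|,\qquad\Gamma=\{\xi\in\supp\beta:n\eps(\xi)\ge L^{11}\}.
\]
For a point $\xi_a\in\Gamma$ let $\eps_a=\eps(\xi_a)$, and let $G_a$, $\|\cdot\|_a$, $Y_a$, $A_a$, $\theta_a$, $\Phi_a$ be the objects of Section~\ref{sect-charts} for the pair $(\xi_a,\eps_a)$. We also write
\[
\Delta_a=n\eps_a\ge L^{11},\qquad\nu_a=\eps_a^d/|\det A_a|.
\]
By Lemma~\ref{chart}(a), $\nu_a$ is comparable to the volume of the unit ball of $\|\cdot\|_a$. We call $b$ a \emph{neighbour} of $a$ if $\|\xi_b-\xi_a\|_a\le1/4$. In that case~\eqref{norm2} gives
\be\label{neigh}
\eps_b\approx\eps_a,\qquad G_b\approx G_a,\qquad\|\cdot\|_b\approx\|\cdot\|_a.
\ee
Finally, $\kappa\le1/80$ denotes a sufficiently small positive constant.

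\begin{lemma}\label{partition}
There are at most $Cn^d$ points $\xi_a\in\Gamma$ and functions $\psi_a\ge0$ such that:
\begin{enumerate}
\item[(a)] $\sum\psi_a\le1$, with equality on $\Gamma$;
\item[(b)] $\|\eta-\xi_a\|_a\le\kappa$ for $\eta\in\supp\psi_a$, and $\zeta\mapsto(q\psi_a)(\xi_a+\eps_aA_a^{-T}\zeta)$ is of Gevrey class;
\item[(c)] each $a$ has at most $C$ neighbours, and $\sum_{\eps_a\le\delta}\nu_a\le C\delta$ for $\delta>0$. In particular,
\be\label{sum}
\sum_a\nu_a/\Delta_a\le CL/n.
\ee
\end{enumerate}
\end{lemma}
\begin{proof}
This is the usual construction for slowly varying norms, as in~\cite[Section~1.4]{HoI}. Take a maximal family of points of $\Gamma$ for which the balls $\|\eta-\xi_a\|_a\le\kappa'$ are disjoint, where $\kappa'$ is a small multiple of $\kappa$. By~\eqref{neigh} the balls of radius $C\kappa'$ cover $\Gamma$. Let $\vartheta_a$ be a cutoff function, of Gevrey class in the variable $\zeta=A_a^T(\eta-\xi_a)/\eps_a$, that equals $1$ on the ball of radius $C\kappa'$ and is supported in the ball of radius $\kappa$. Set $\psi_a=\vartheta_a\prod_{b<a}(1-\vartheta_b)$. Then (a) holds.

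The disjoint balls have volumes comparable to $\nu_a\ge c\eps_a^d$, and $\eps(\eta)\approx\eps_a$ on them. Comparing volumes gives the number of points and (c). Summation over dyadic values of $\eps_a$ gives~\eqref{sum}. Only neighbours of $a$ affect $\psi_a$, and the matrices $\eps_aA_a^{-T}$ are bounded by~\eqref{norm1}. Together with~\eqref{neigh}, this proves (b).
\end{proof}

By~\eqref{norm2}, $\supp\psi_a$ lies inside $\Omega$ if $H(\xi_a)<1$ and outside $\Omega$ if $H(\xi_a)>1$. We call $a$ \emph{inner} or \emph{outer} accordingly.

Let $R=8\max_{\supp\beta}H$. For $j\ge0$ put $\eps_{a,j}=2^j\eps_a$, and let $J_a\le CL$ be the first $j$ with $\eps_{a,j}\ge R$. For $0\le j\le J_a$ the objects of Section~\ref{sect-charts} for the pair $(\xi_a,\eps_{a,j})$ will carry the subscript $a,j$. For $j=0$ they are those already chosen. The components of $\Phi_{a,j}$ are denoted by $\Phi_{a,j,i}$. Let
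\[
\omega_j=2^{-j}L^{-2}\quad(1\le j\le J_a),\qquad\omega_0=1-\sum_{j=1}^{J_a}\omega_j,\qquad k=\lceil L^8\rceil,
\]
and define on $U$
\begin{align*}
\phi_{a,\eta}&=\frac1{2d}\sum_{j=0}^{J_a}\omega_j\sum_{i=1}^d\bigl(\phi^+_{a,j,i}+\phi^-_{a,j,i}\bigr)+(\eta-\xi_a)\cdot A_a\Phi_a,\\
X_a&=\prod_{j=0}^{J_a}\prod_{i=1}^d\cos^k\Phi_{a,j,i}.
\end{align*}
Then $\nabla\phi_{a,\eta}(0)=\eta$. The wave packet $S_a$ and its flat model $T_a$ are
\[
S_a(z)=X_a(z)\int(q\psi_a)(\eta)e^{in\phi_{a,\eta}(z)}\,d\eta,\qquad
T_a(z)=\int(q\psi_a)(\eta)e^{in\eta\cdot z}\,d\eta.
\]
The factor $X_a$ is there to suppress distant zeros of $\Phi_a$. The substitution $\eta=\xi_a+\eps_aA_a^{-T}\zeta$ and Lemma~\ref{partition}(b) show that at real points
\be\label{decay}
|S_a(y)|\le C\nu_ae^{-c(\Delta_a|\Phi_a(y)|)^{1/2}},\qquad|T_a(y)|\le C\nu_ae^{-c(\Delta_a|A_a^{-1}y|)^{1/2}}.
\ee

Let $\F_a$ be the set of phases $\phi$ of level $H(\xi_a)+\frac32\eps_a$ with $\|\nabla\phi(0)-\xi_a\|_a\le2\kappa$. Directly from the definitions,
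\be\label{gap-F}
\text{the gap of $\phi\in\F_a$ at any $\theta\in\Theta$ is at most }2G_a(\theta).
\ee

\begin{lemma}\label{super}
We have $\phi_{a,\eta}\in\F_a$ for $\eta\in\supp\psi_a$. Moreover, $S_a$ is an integral of functions $e^{in\phi}$, $\phi\in\F_a$, with respect to a complex measure of total variation at most $C\nu_a$.
\end{lemma}
\begin{proof}
The function $X_a$ is a convex combination of the exponentials $\exp(i\sum l_{j,i}\Phi_{a,j,i})$ with $|l_{j,i}|\le k$. So it suffices to show that
\[
\phi=\phi_{a,\eta}+n^{-1}\sum_{j,i}l_{j,i}\Phi_{a,j,i}
\]
belongs to $\F_a$. The coefficients of $\phi^\pm_{a,j,i}$ in $\phi$ have the form $\omega_j/(2d)\pm\delta_{j,i}$, where $|\delta_{0,i}|\le C\kappa+CL^{-3}$ and $|\delta_{j,i}|\le Ck/(n\eps_{a,j})\le C2^{-j}L^{-3}$ for $j\ge1$. These coefficients are nonnegative. Hence $\phi$ is a phase of level
\[
\sum_j\omega_j\bigl(H(\xi_a)+\eps_{a,j}\bigr)\le H(\xi_a)+(1+J_aL^{-2})\eps_a\le H(\xi_a)+\tfrac32\eps_a.
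\]
By~\eqref{norm1}, $\|\nabla\Phi_{a,j,i}(0)\|_a\le C/\eps_a$. Therefore $\|\nabla\phi(0)-\eta\|_a\le CLk/\Delta_a\le\kappa$.
\end{proof}

For $j=J_a$ we have $\eps_{a,j}\approx1$. So $A_{a,j}$ and its inverse are bounded, and $\Phi_{a,j}$ has bounded second derivatives on $\frac12U$. We can thus fix a constant $r_1\le r/8$ such that, for every $a$, the map $\Phi_{a,J_a}$ is injective and $|\Phi_{a,J_a}|\le1$ on
\[
W=r_1B.
\]
On $W$ we have $\phi_{a,\eta}(y)=\eta\cdot y+O(|y|^2)$ and $|\Phi_{a,j}(y)|\le C|y|/\eps_a$. Since $L^{11}\le\Delta_a\le Cn$, it follows that
\be\label{near0}
|S_a(y)-T_a(y)|\le C\nu_a(n+kL\eps_a^{-2})|y|^2\le C\frac{\nu_a}{\Delta_a}\,n^2|y|^2,\qquad y\in W.
\ee

\begin{lemma}\label{local}
For each $j$, $0\le j\le J_a$, the function $S_a$ is negligible on $W\setminus Y_{a,j}(\rho B)$.
\end{lemma}
\begin{proof}
We omit the subscript $a$. If $\rho/2<|\Phi_j(y)|\le1$ for some $j$, then $|X(y)|\le e^{-ck\rho^2}$, which is negligible. Let $y\in W$ be a point for which this happens for no $j$. We show by descending induction that $y\in Y_j(\rho B)$ for all $j$.

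By Corollary~\ref{jac}, $\Phi_j(Y_j(\rho B))\supset\frac\rho2B$. For $j=J$ the claim follows from this and the choice of $W$. Suppose $y\in Y_{j+1}(\rho B)$. Since $G_j\le G_{j+1}$, Lemma~\ref{chart} and~\eqref{gap-pm} give
\[
(\Phi_j\circ Y_{j+1})'(Z)=A_j^{-1}A_{j+1}+O(L^2|Z|).
\]
The matrix $A_j^{-1}A_{j+1}$ and its inverse are bounded, by~\eqref{norm1} and Lemma~\ref{chart}(a). Hence $|\Phi_j(y)|\le C\rho\le1$, and so $|\Phi_j(y)|\le\rho/2$. Furthermore, both $\Phi_j\circ Y_{j+1}$ and $\Phi_j\circ Y_j$ are injective on a ball of radius $cL^{-2}$. The maps
\[
Y_{j+1}\circ(\Phi_j\circ Y_{j+1})^{-1}\qquad\text{and}\qquad Y_j\circ(\Phi_j\circ Y_j)^{-1}
\]
are therefore holomorphic right inverses of $\Phi_j$ on a ball of comparable radius, and both fix $0$. As $\Phi_j'(0)$ is invertible, they agree near $0$, and hence on the whole ball. Their common value at $\Phi_j(y)$ is $y$, so $y\in Y_j(\rho B)$.
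\end{proof}

Oscillatory integrals over these tubes will be estimated with the aid of the entire function
\[
\chi(t)=\frac1{\sqrt\pi}\int_{(t-2\rho)L/\rho}^{(t+2\rho)L/\rho}e^{-\tau^2}\,d\tau.
\]
It satisfies $0\le\chi\le1$ on $\R$, and $1-\chi$ is negligible on $[-\rho,\rho]$.

\begin{lemma}\label{osc}
Let $f$ and $F$ be holomorphic for $|t|\le4\rho$, with $f$ real at real points, $|\Re f'|\ge L^6$ and $|F|\le C$. Then $\int_{-3\rho}^{3\rho}\chi Fe^{if}\,dt$ is negligible.
\end{lemma}
\begin{proof}
Suppose $\Re f'>0$; the other case is symmetric. Replace the segment by the other three sides of the rectangle of height $\rho/L$ above it. In this rectangle $|\chi(t)|\le e\chi(\Re t)$ and $|e^{if(t)}|\le e^{-L^6\Im t}$. So $\chi$ is $O(e^{-L^2})$ on the vertical sides, and $e^{if}$ is $O(e^{-L^2})$ on the top.
\end{proof}

We can now show that the packets obey Plancherel's identity up to a small error.

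\begin{theorem}\label{gram}
Let $S=\sum S_a$ and $\psi=\sum\psi_a$, both sums being taken over the same arbitrary set of indices. Then
\begin{align}
\int_W|S|^2\,dy&=\Bigl(\frac{2\pi}n\Bigr)^d\Bigl(\int|q|^2\psi^2\,d\eta+O(L^3/n)\Bigr),\label{gram1}\\
\int_W|y|\,|S|^2\,dy&\le CL^6n^{-d-1}.\label{gram2}
\end{align}
\end{theorem}
\begin{proof}
The main term in~\eqref{gram1} equals $\int_{\R^d}|\sum T_a|^2$. We therefore estimate
\[
E_{ab}=\int_WS_a\overline{S_b}-\int_{\R^d}T_a\overline{T_b},
\]
and by symmetry we may assume $\eps_a\ge\eps_b$.

First suppose that $b$ is not a neighbour of $a$. Let $j$ be the least index with $\|\xi_b-\xi_a\|_{a,j}\le1/4$. By~\eqref{norm1} and the choice of $R$, we have $1\le j\le J_a$ and $\|\xi_b-\xi_a\|_{a,j}>1/8$. By~\eqref{norm2},
\[
G_a\le G_{a,j},\qquad G_b\le G_{\xi_b,\eps_{a,j}}\le\tfrac32G_{a,j}.
\]
Hence $\|\cdot\|_{a,j}\le\|\cdot\|_a$ and $\|\cdot\|_{a,j}\le\frac32\|\cdot\|_b$. This shows that $\psi_a\psi_b=0$, so the second integral in $E_{ab}$ vanishes. It also shows that for $\phi\in\F_a$ and $\tilde\phi\in\F_b$
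\[
\|\nabla\phi(0)-\nabla\tilde\phi(0)\|_{a,j}\ge\tfrac18-2\kappa-3\kappa\ge\tfrac1{16}.
\]
By~\eqref{gap-F} both phases have gap at most $6\eps_{a,j}$ at $\theta_{a,j}$. Let $f=n(\phi-\tilde\phi)\circ Y_{a,j}$. By Lemma~\ref{chart}, for some coordinate $Z_i$,
\[
|\Re\partial_if(Z)|\ge(c-CL^2\rho)n\eps_{a,j}\ge L^6,\qquad\max_l|Z_l|\le4\rho.
\]
By Lemma~\ref{local} and Corollary~\ref{jac}, the integral $\int_WS_a\overline{S_b}$ differs by a negligible amount from
\be\label{cube-int}
\int_{[-3\rho,3\rho]^d}(S_a\overline{S_b})(Y_{a,j}(Z))\,|\det Y_{a,j}'(Z)|\prod_{l=1}^d\chi(Z_l)\,dZ.
\ee
The determinant is a bounded holomorphic function of constant sign on this cube. Expand $S_a$ and $S_b$ by Lemma~\ref{super} and, for each pair $\phi,\tilde\phi$, apply Lemma~\ref{osc} in the variable $Z_i$. We conclude that $E_{ab}$ is negligible.

Now suppose that $b$ is a neighbour of $a$, possibly $a$ itself, and let $Z\in\rho B$. By~\eqref{neigh}, \eqref{gap-F} and~\eqref{gap-pm}, the gaps at $\theta_a$ of $\phi_{b,\eta}$ and of $\phi^\pm_{b,j,i}$ are $O(\eps_a)$ and $O(\eps_{b,j})$ respectively. The matrices $A_{b,j}^{-1}A_a$ are bounded by~\eqref{norm1}, \eqref{neigh} and Lemma~\ref{chart}(a). Lemma~\ref{chart}(c) then yields
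\[
n\phi_{b,\eta}(Y_a(Z))=n\eta\cdot A_aZ+O(L^2\Delta_a|Z|^2),\qquad|\Phi_{b,j}(Y_a(Z))|\le C|Z|.
\]
The second bound gives $|1-X_b(Y_a(Z))|\le CkL|Z|^2$. Therefore
\[
|S_b(Y_a(Z))-T_b(A_aZ)|\le C\nu_aL^2\Delta_a|Z|^2.
\]
By~\eqref{decay}, both $S_a(Y_a(Z))$ and $T_b(A_aZ)$ are $O(\nu_ae^{-c(\Delta_a|Z|)^{1/2}})$. Substitute $y=Y_a(Z)$ in the first integral in $E_{ab}$ and $y=A_aZ$ in the second. The parts not covered by $Z\in\rho B$ are negligible, by Lemma~\ref{local} and~\eqref{decay}. Using Corollary~\ref{jac} for the Jacobian we obtain, up to a negligible term,
\[
|E_{ab}|\le C\nu_a^2|\det A_a|\,L^2\int_{\R^d}\bigl(\Delta_a|Z|^2+|Z|\bigr)e^{-c(\Delta_a|Z|)^{1/2}}dZ\le\frac{CL^2}{n^d}\,\frac{\nu_a}{\Delta_a}.
\]
Summing and using Lemma~\ref{partition}(c), we get~\eqref{gram1}.

To prove~\eqref{gram2}, split $S$ into $O(L)$ sums $S^{(l)}$ according to $2^l\le\Delta_a<2^{l+1}$. By~\eqref{gram1} and Lemma~\ref{partition}(c), $\int_W|S^{(l)}|^2\le C2^ln^{-d-1}$. By Lemma~\ref{local}, \eqref{decay} and the bound $|Y_a(Z)|\le C|Z|$, the function $S^{(l)}$ is negligible for $|y|\ge CL^42^{-l}$. Thus $\int_W|y||S^{(l)}|^2\le CL^4n^{-d-1}$, and the triangle inequality completes the proof.
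\end{proof}

\section{Upper estimate of $\|\Lambda\|$}\label{sect-upper}

We bound $\|\Lambda\|$ from above by representing $\Lambda$ as integration against a function of small norm. We start from a de la Vall\'ee Poussin kernel on an inscribed cube, and then remove its frequencies outside $\Omega$ by means of the outer packets. Let
\[
T(y)=\int q(\eta)e^{in\eta\cdot y}\,d\eta,\qquad\text{so that}\quad|T(y)|\le Ce^{-c(n|y|)^{1/2}},\quad|\nabla T|\le Cn.
\]

\begin{lemma}\label{vp}
There is a function $g$ supported in $W$ such that $\|g-T\|_{L_2(\R^d)}\le Cn^{-d/2-1}$ and
\[
\Lambda(Q)-\Bigl(\frac n{2\pi}\Bigr)^d\int_WQ\,\overline g
\]
is negligible for $Q\in\P_n$ with $\|Q\|_D\le1$.
\end{lemma}
\begin{proof}
The map $\Psi(y)=(r_0\sin(y_i/r_0))_{i=1}^d$ takes $\R^d$ into $D$. So $Q\circ\Psi$ is bounded by $1$, and it is a finite combination of exponentials $e^{in\eta\cdot y}$ with $\beta(\eta)=1$. Define $\widetilde T$ in the same way as $T$, with $u$ and $v$ replaced by $n\Psi^{-1}(u/n)$ and $n\Psi^{-1}(v/n)$, where $\Psi$ is inverted near $0$. Then $\widetilde T=T+O(n^{-2})$, the function $\widetilde T$ decays like $T$, and Fourier inversion gives
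\[
\Lambda(Q)=\Bigl(\frac n{2\pi}\Bigr)^d\int_{\R^d}Q(\Psi(y))\overline{\widetilde T(y)}\,dy.
\]
The contribution of $|y|>L^4/n$ is negligible. Put $g(\Psi(y))=\widetilde T(y)/\det\Psi'(y)$ for $|y|\le L^4/n$, and $g=0$ elsewhere. Since $\Psi(y)=y+O(|y|^3)$ and $\det\Psi'(y)=1+O(|y|^2)$, we have $g-T=O(L^{12}n^{-2})$ on the image of this ball. The image has measure $O(L^{4d}n^{-d})$, and outside it the $L_2$ norm of $T$ is negligible.
\end{proof}

\begin{lemma}\label{orth}
If $a$ is outer, then $\int_WQS_a$ is negligible for $Q\in\P_n$ with $\|Q\|_D\le1$.
\end{lemma}
\begin{proof}
As in~\eqref{cube-int}, pass to the coordinates $Y_a$ on $[-3\rho,3\rho]^d$ and insert the factor $\chi(t)$. For fixed $s$, Lemma~\ref{chart}(b) gives
\[
Q(Y_a(t,s))=\sum_{|l|\le n}c_l(s)e^{ilt},\qquad|c_l(s)|\le1.
\]
We have $H(\xi_a)=1+2\eps_a$ and $G_a(\theta_a)\le2\eps_a$. So $\nabla\phi(0)\cdot\theta_a\ge1+(1-4\kappa)\eps_a$ for $\phi\in\F_a$. By~\eqref{gap-F} and Lemma~\ref{chart}(c), the function $f(t)=n\phi(Y_a(t,s))+lt$ satisfies
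\[
\Re f'(t)\ge(1-4\kappa-CL^2\rho)\Delta_a\ge L^6,\qquad|t|\le4\rho.
\]
It remains to apply Lemmas~\ref{super} and~\ref{osc}.
\end{proof}

\begin{theorem}\label{upper}
$\|\Lambda\|^2\le w(0)^{-1}(n/2\pi)^d(I+CL^{11}/n)$.
\end{theorem}
\begin{proof}
Let $S$ and $\psi$ be the sums over all outer indices. Apply Lemma~\ref{vp} to $Q$ and Lemma~\ref{orth} to $\overline Q$. By~\eqref{h2} and the Cauchy--Schwarz inequality we get, up to a negligible term,
\be\label{dual}
\|\Lambda\|\le\Bigl(\frac n{2\pi}\Bigr)^d\Bigl(\int_W\frac{|g-S|^2}{w}\,dy\Bigr)^{1/2}.
\ee
By~\eqref{near0}, \eqref{sum}, the decay of $T$ and Plancherel's identity,
\[
\int_WS\,\overline T=\Bigl(\frac{2\pi}n\Bigr)^d\Bigl(\int|q|^2\psi+O(L/n)\Bigr).
\]
Together with~\eqref{gram1} this gives
\[
\int_W|T-S|^2\le\Bigl(\frac{2\pi}n\Bigr)^d\Bigl(\int|q|^2(1-\psi)^2+CL^3/n\Bigr).
\]
The function $q(1-\psi)$ vanishes for $H(\eta)\ge1+2L^{11}/n$, so the last integral is at most $I+CL^{11}/n$. Next, $1/w(y)\le1/w(0)+C|y|$ on $W$. Using~\eqref{gram2} and $\int|y||T|^2\le Cn^{-d-1}$, we obtain
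\[
\int_W\frac{|T-S|^2}{w}\,dy\le\frac1{w(0)}\Bigl(\frac{2\pi}n\Bigr)^d(I+CL^{11}/n).
\]
By Lemma~\ref{vp}, replacing $T$ with $g$ changes the left-hand side by $O(n^{-d-1})$. Now use~\eqref{dual}.
\end{proof}

\section{Lower estimate of $\|\Lambda\|$}\label{sect-lower}

For the estimate from below we turn the sum of the inner packets into a polynomial. We use the following theorem of H\"ormander~\cite[Theorem~4.4.2]{HoSCV}. If $\Upsilon$ is plurisubharmonic on $\CC^d$ and $f$ is a $\bar\partial$-closed $(0,1)$-form, then $\bar\partial g=f$ has a solution with
\be\label{horm}
\int_{\CC^d}|g|^2e^{-\Upsilon}(1+|z|^2)^{-2}\le\int_{\CC^d}|f|^2e^{-\Upsilon},
\ee
provided the right-hand side is finite. In this section $S$ and $\psi$ are the sums over all inner indices.

\begin{lemma}\label{poly}
Let $\chi_0$ be a fixed smooth function on $\CC^d$ with $0\le\chi_0\le1$, supported in $|z|<r_1$ and equal to $1$ for $|z|\le r_1/2$. There is $P\in\P_n$ such that $P(y)-\chi_0(y)e^{-L^2|y|^2}S(y)$ is negligible on $D$.
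\end{lemma}
\begin{proof}
For inner $a$ the phases in $\F_a$ have level $1-\eps_a/2\le1-L^{11}/(2n)$. By Lemma~\ref{super}, $|S|\le C\exp((n-L^{11}/2)V)$ on $U$. Let $F(z)=\exp(-L^2\sum z_i^2)S(z)$. Since $\Re\sum z_i^2=|z|^2-2|\Im z|^2$, the last bound in~\eqref{V} gives
\[
|F(z)|\le Ce^{-L^2|z|^2}e^{NV(z)},\qquad N=n-\tfrac12L^{11}+CL^2\le n-2.
\]
Thus for $f=F\bar\partial\chi_0$ the function $|f|e^{-NV}$ is negligible and compactly supported. Take $g$ from~\eqref{horm} with $\Upsilon=2NV$, and put $P=\chi_0F-g$. Then $P$ is entire and $\int|P|^2(1+|z|^2)^{-N-2}<\infty$ by~\eqref{V}. Hence $P\in\P_n$.

Let $y\in D$ and let $U_y$ be the complex ball of radius $n^{-2}$ about $y$. By~\eqref{V}, $NV\le C$ on $U_y$. So $\|g\|_{L_2(U_y)}$ and $\sup_{U_y}|f|$ are negligible. The Bochner--Martinelli formula gives
\[
|g(y)|\le C\bigl(n^{2d}\|g\|_{L_2(U_y)}+\sup_{U_y}|f|\bigr),
\]
which proves the lemma.
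\end{proof}

\begin{theorem}\label{lower}
$\|\Lambda\|^2\ge w(0)^{-1}(n/2\pi)^d(I-CL^{11}/n)$.
\end{theorem}
\begin{proof}
The function $\psi$ is supported in $\Omega$, where $q=\overline m$, and it equals $1$ for $H(\eta)\le1-2L^{11}/n$. Let $P$ be the polynomial from Lemma~\ref{poly}. Since $\Lambda(T_a)=\int|m|^2\psi_a$ for inner $a$, the estimates~\eqref{near0} and~\eqref{sum} imply
\[
\Lambda(P)=I+O(L^{11}/n).
\]
From $w(y)\le w(0)+M|y|$, $\mu(D)\le M$ and Theorem~\ref{gram} we get
\[
\|P\|_{L_2(\mu)}^2\le\tau^{-1}(I+CL^{11}/n),\qquad\text{where }\tau=\frac1{w(0)}\Bigl(\frac n{2\pi}\Bigr)^d.
\]
Therefore
\[
\|\Lambda\|^2\ge2\tau\Re\Lambda(P)-\tau^2\|P\|_{L_2(\mu)}^2\ge\tau(I-CL^{11}/n).\qedhere
\]
\end{proof}

Theorems~\ref{upper} and~\ref{lower} give~\eqref{goal}, and so Theorem~\ref{main} is proved.

\section{Applications and examples}\label{sect-examples}

We first verify the hypotheses for the most common measures.

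\begin{example}\label{weights}
Let $D$ be any convex body and $d\mu=w\,dy$, where
\[
w(y)=w_0(y)\dist(y,\partial D)^\alpha,\qquad\alpha>-1,
\]
and $w_0$ is positive and Lipschitz on $D$. Then Theorem~\ref{main} applies uniformly for $x$ in a compact subset of the interior of $D$. In particular, \eqref{intro-main} holds.
\end{example}
\begin{proof}
Only the Nikol'skii inequality in~\eqref{h2} needs attention. Ditzian and Prymak~\cite[Section~4]{DP} showed that $\|Q\|_D\le C(D)n^d\|Q\|_{L_2(D)}$ for $Q\in\P_n$ on every convex body. This settles the case $\alpha\le0$. For $\alpha>0$ and $n\ge2$, apply the same inequality to the image $D_n$ of $D$ under the homothety with ratio $1-n^{-2}$ about an interior point. On $D_n$ we have $w\ge cn^{-2\alpha}$, and $\|Q\|_D\le C\|Q\|_{D_n}$ by the second bound in~\eqref{V} for $D_n$.
\end{proof}

By the theorem of Burns, Levenberg, Ma'u and R\'ev\'esz~\cite{BLMR}, the equilibrium measure of $D$, normalized to have mass one, has the density
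\[
\varrho_D(x)=\frac{d!}{(2\pi)^d}\Vol_d(\Omega_x)
\]
in the interior of $D$. The diagonal case of Theorem~\ref{main} is therefore a pointwise and quantitative form, for convex bodies, of the convergence proved in~\cite{BBW}.

\begin{corollary}\label{density}
Under \eqref{h1}--\eqref{h3}, for $n\ge2$,
\[
\left|\binom{n+d}{d}^{-1}w(x)K_n(x,x)-\varrho_D(x)\right|\le C\,\frac{\log^{11}n}{n}.
\]
Moreover, if $Q\in\P_n$ is orthogonal to $\P_{n-1}$ in $L_2(\mu)$, then
\[
|Q(x)|^2\le Cn^{d-1}\log^{11}n\,\|Q\|_{L_2(\mu)}^2.
\]
\end{corollary}
\begin{proof}
Take $u=v=0$ in Theorem~\ref{main} and use $d!\binom{n+d}d=n^d(1+O(1/n))$. The best constant in the second inequality is $K_n(x,x)-K_{n-1}(x,x)$, and we apply the theorem to both terms.
\end{proof}

The last example shows that the power of $n$ cannot be improved in any dimension, even for the Euclidean ball.

\begin{example}\label{sharp}
Let $D=-D$, let $\mu$ be Lebesgue measure on $D$, and let $x=u=v=0$. Then neither the error in Theorem~\ref{main} nor the error in the first estimate of Corollary~\ref{density} is $o(1/n)$.
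\end{example}
\begin{proof}
The orthogonal polynomials of odd degree are odd functions, so $K_{2l+1}(0,0)=K_{2l}(0,0)$. An error $o(1/n)$ would instead give $K_{2l+1}(0,0)/K_{2l}(0,0)=1+d/(2l)+o(1/l)$.
\end{proof}

\begin{remark}
The exponent $11$ comes from the width of the layer around $\partial\Omega$ that was left out of $\Gamma$, and we have not tried to minimize it. We do not know whether the logarithm can be removed for every convex body.
\end{remark}

\end{document}
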